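\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[A Modular Cartan--Helgason Theorem]{A Cartan--Helgason Theorem for $\GL_{2n}/\Sp_{2n}$ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

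\subjclass[2020]{Primary 20G05; Secondary 14M27, 05E10}
\keywords{Symmetric pair, spherical module, modular representation, translation functor}

\begin{abstract}
    We classify the simple $\GL_{2n}$-modules in characteristic $p$ that contain a nonzero $\Sp_{2n}$-fixed vector, for all highest weights and all primes that are large with respect to $n$.
    The criterion is an explicit matrix condition on each $p$-adic digit of the highest weight.
    It is necessary for every $p>2n$, and it is sufficient when $p\ge n(2n+3)$ and Lusztig's character formula holds.
\end{abstract}

\maketitle

\section{Introduction}
Over the complex numbers, the Cartan--Helgason theorem \cite{Hel70} lists the simple modules of a reductive group that are \emph{spherical}, i.e.\ that contain a nonzero vector fixed by a given symmetric subgroup.
For $(\GL_{2n},\Sp_{2n})$, their highest weights are the doubled weights $\hat\mu=(\mu_1,\mu_1,\dots,\mu_n,\mu_n)$.

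In characteristic $p$, the fixed space of a simple module still has dimension at most one \cite{Bru97}, and the coordinate ring of the symmetric variety has a good filtration indexed by the same weights as before \cite{DP76, BS24}.
These results leave open which \emph{simple} modules are spherical, or equivalently, what the socle of the coordinate ring is.
The classical list is too long, no matter how large $p$ is: the simple $\GL_4$-module of highest weight $(p-1,p-1,0,0)$ is not spherical.
To our knowledge, the question has not been answered for any family of symmetric pairs of unbounded rank, other than the group case, where it is Schur's lemma.

We answer it for $(\GL_{2n},\Sp_{2n})$ in Theorem~\ref{thm-main}.
For a restricted weight $\mu$ of $\GL_n$, let $\n_r$ be the complex span of the matrix units $e_{ij}$ with $i<j$ and $\mu_i-\mu_j+2(j-i)\equiv r\pmod p$.
Call $\mu$ \emph{admissible} if
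\[
    [y,\n_{-1}]=\n_1\qquad\text{for some } y\in\n_2.
\]
Then a simple module is spherical precisely when its highest weight is $\hat\mu$ for some $\mu$ whose $p$-adic digits are all admissible.
Admissibility can be tested by a combinatorial procedure in $n$ steps (Proposition~\ref{prop-legal}), and no Kazhdan--Lusztig polynomials occur in it.

We prove necessity for all $p>2n$.
For sufficiency we assume that $p\ge n(2n+3)$ and that Lusztig's character formula holds for $\SL_{2n}$, which excludes finitely many primes for each $n$.
We do not settle these remaining primes, nor other symmetric pairs.

The closest earlier results concern two other non-semisimple settings.
Sherman \cite{She24} studies the Cartan--Helgason theorem for supersymmetric pairs.
For $\GL_{2n}$ over a $p$-adic field, the irreducible representations with a symplectic period were determined by Mitra \cite{Mit14} for $n\le3$, and by Mitra, Offen and Sayag \cite{MOS17} among the ladder representations.
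Our obstruction is a counterpart of the evenness condition on Zelevinsky segments in the latter paper.

\subsection{Structure}
In Section~\ref{sec-notation} we fix notation, attach to every $\mu$ a module $X(\mu)$ that is simple exactly when $L(\hat\mu)$ is spherical, and state the results that we quote.

In Section~\ref{sec-tools} we show how $X(\mu)$ behaves under Levi truncation and under the Frobenius map.
We also prove that invariant functionals do not distinguish between certain pairs of translation functors.

Section~\ref{sec-words} turns admissibility into a combinatorial rule.
In Section~\ref{sec-obstruction} we show that a violation of this rule forces a second composition factor of $X(\mu)$.

In Section~\ref{sec-moves} we connect every admissible weight to a regular one.
In Section~\ref{sec-classification} we treat regular weights by a parity argument and deduce the classification.

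Finally, Section~\ref{sec-examples} works out the criterion in some families.

\section{Definitions and Notation}\label{sec-notation}
\subsection{Groups and Weights}
Let $\Bbbk$ be an algebraically closed field of characteristic $p>2$.
Let $G=\GL_{2n}(\Bbbk)$, with Lie algebra $\g$, natural module $V$, upper triangular subgroup $B$ and diagonal torus $T$.
We allow $n=0$.
Let $J$ be the block diagonal matrix with $n$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and put $K:=\{g\in G\mid g^TJg=J\}$.

Weights are elements of $\Z^{2n}$, whose standard basis is $(\epsilon_j)_j$, and they are ordered by dominance.
For dominant $\lambda$, write $\Delta(\lambda)$, $\nabla(\lambda)$, $L(\lambda)$ for the Weyl, induced, and simple module.
A \emph{highest weight module} is a nonzero quotient of a Weyl module, i.e.\ a module generated by a $B$-eigenvector.

For a dominant (weakly decreasing) $\mu\in\Z^n$, put $\hat\mu:=(\mu_1,\mu_1,\dots,\mu_n,\mu_n)$.
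We call $\mu$ \emph{restricted} if $\mu_i-\mu_{i+1}<p$ for all $i<n$.
Every dominant $\mu$ is a finite sum $\sum_s p^s\mu^{(s)}$ with restricted \emph{digits} $\mu^{(s)}$.
They are unique up to adding multiples of $(1,\dots,1)$, which affects none of the properties considered below.

\begin{definition}\label{def-admissible}
    The \emph{residue sequence} of $\lambda\in\Z^{2n}$ is $x(\lambda):=(\lambda_j-j\bmod p)_j$.
    The \emph{word} of $\mu\in\Z^n$ is $(a_i)_i$, where $a_i:=\mu_i-2i\bmod p$.
    Put
    \[
        \n_r(\mu):=\operatorname{span}_\C\{e_{ij}\mid i<j,\ a_i-a_j\equiv r\}\subset\mathfrak{gl}_n(\C).
    \]
    We call $\mu$ \emph{admissible} if $[y,\n_{-1}(\mu)]=\n_1(\mu)$ for some $y\in\n_2(\mu)$.
\end{definition}

The two notions are related by
\begin{equation}\label{eq-doubling}
    x(\hat\mu)=(a_1+1,a_1,\ a_2+1,a_2,\ \dots,\ a_n+1,a_n).
\end{equation}

\subsection{Spherical Modules}
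Let $\cO:=\Bbbk[K\backslash G]$, on which $G$ acts by right translation.
For a finite-dimensional $G$-module $M$ put
\[
    h(M):=\Hom_K(M,\Bbbk)\cong\Hom_G(M,\cO).
\]
The automorphism $g\mapsto (g^T)^{-1}$ preserves $K$ and twists a simple module $L$ into $L^*$.
Hence $\dim L^K=\dim h(L)$, and $L$ is spherical if and only if $h(L)\ne0$.

Let $P_i\in\cO$ map $g$ to the Pfaffian of the upper left $2i\times2i$ block of $g^TJg$, so that $P_n=\det$.
For dominant $\mu$, with $\mu_{n+1}:=0$, the function
\[
    f_\mu:=\prod_{i=1}^n P_i^{\mu_i-\mu_{i+1}}
\]
is a $B$-eigenvector of weight $\hat\mu$, and $f_\mu(1)=1$.
Write $X(\mu)\subset\cO$ for the submodule that it generates.

\begin{lemma}\label{lem-eigen}
    Every $B$-eigenvector in $\cO$ is a multiple of some $f_\mu$.
    If $Y$ is a highest weight module of weight $\lambda$ with $h(Y)\ne0$, then $\lambda=\hat\mu$ for some $\mu$, and $Y$ surjects onto $X(\mu)$.
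    In particular, $L(\lambda)$ is spherical if and only if $\lambda=\hat\mu$ and $X(\mu)$ is simple.
\end{lemma}
\begin{proof}
    By symplectic Gram--Schmidt orthogonalisation, $KB$ is the dense set on which no $P_i$ vanishes.
    An eigenvector is therefore determined by its weight $\lambda$ and its value at $1$, and this value is nonzero.
    It follows that $\lambda$ is trivial on $T\cap K$, i.e.\ that $\lambda_{2i-1}=\lambda_{2i}$ for all $i$.
    For the other claims, apply this to the image of the generator under a nonzero map $Y\to\cO$.
\end{proof}

\subsection{Translation Functors}
Let $\Omega:=\sum_{i,j}e_{ij}\otimes e_{ji}\in\g\otimes\g$.
For $c\in\Z/p$, let $F_cM$ be the generalised eigenspace of $\Omega$ on $M\otimes V$ for the eigenvalue $c+1$.
Let $E_cM$ be the one on $M\otimes V^*$ for the eigenvalue $-(c+1+2n)$.

In $x(\lambda)$, read every entry $c+1$ as an opening bracket and every entry $c$ as a closing bracket.
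We call the unmatched brackets \emph{free}; they form a sequence $c,\dots,c,c+1,\dots,c+1$.
If there is a free $c$, put $\tilde f_c\lambda:=\lambda+\epsilon_j$, where $j$ is the position of the last one.
If there is a free $c+1$, put $\tilde e_c\lambda:=\lambda-\epsilon_j$, where $j$ is the position of the first one.
These partial operations preserve dominance and are inverse to each other.

We use the following facts, see \cite[\S7.5]{CR08} for the first two and \cite[Theorems~A, B, A$'$, B$'$]{BK00} for the third.
\begin{itemize}
    \item[(T1)] $F_c\Delta(\lambda)$ has a filtration whose sections are the $\Delta(\lambda+\epsilon_j)$ with $x(\lambda)_j=c$ and $\lambda+\epsilon_j$ dominant, each occurring once.
    The same holds for $E_c\Delta(\lambda)$ and the $\Delta(\lambda-\epsilon_j)$ with $x(\lambda)_j=c+1$.
    \item[(T2)] $E_c$ and $F_c$ are exact and biadjoint.
    The category of $G$-modules splits according to the multiset of entries of $x(\lambda)$.
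    The functor $F_c$ is the component of $-\otimes V$ that replaces one $c$ by $c+1$, and $E_c$ is the component of $-\otimes V^*$ that does the opposite.
    \item[(T3)] If $x(\lambda)$ has no free $c$, then $F_cL(\lambda)=0$.
    Otherwise, $F_cL(\lambda)$ has head $L(\tilde f_c\lambda)$, and it is simple if there is exactly one free $c$.
    The same holds for $E_c$, $\tilde e_c$ and the free entries $c+1$.
\end{itemize}
For $c\ne c'$, (T2) identifies $E_{c'}F_c$ and $F_cE_{c'}$ with the same component of $-\otimes V\otimes V^*$, so these functors are isomorphic.

\subsection{Lusztig's Character Formula}
A dominant weight $\lambda$ is \emph{regular} if the entries of $x(\lambda)$ are distinct.
Its \emph{length} is then
\[
    \ell(\lambda):=\sum_{j<j'}\left\lfloor\frac{\lambda_j-\lambda_{j'}+j'-j}{p}\right\rfloor,
\]
the number of walls that separate it from the fundamental alcove.
Consider the following hypothesis.
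\begin{itemize}
    \item[(L)] We have $p\ge 4n-3$, and Lusztig's character formula for $\SL_{2n}$ holds in the Jantzen region \cite[II.8.22]{Jan03}.
\end{itemize}
For each $n$, it holds for all sufficiently large $p$.
See \cite{AJS94}, which builds on work of Kazhdan--Lusztig and Kashiwara--Tanisaki, and \cite{Fie12} for an explicit bound.

Since $p\ge4n-3$, the Jantzen region contains the restricted weights.
In that region, the character formula is equivalent to a parity property of $\Ext$ groups (\cite{And86, CPS93}, see also \cite[II.C.2]{Jan03}).
We only need the following case of it: under (L), if $\lambda$ is restricted and regular, then
\begin{equation}\label{eq-parity}
    \Ext^1_G(L(\lambda),\nabla(\kappa))\ne0\quad\Longrightarrow\quad\kappa\text{ is regular and }\ell(\lambda)-\ell(\kappa)\text{ is odd}.
\end{equation}

\section{Truncation, Frobenius, and Exchange}\label{sec-tools}
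The three lemmas of this section hold for every odd $p$.
The first removes the first letter from the word of $\mu$.

\begin{lemma}\label{lem-levi}
    Put $\mu':=(\mu_2-2,\dots,\mu_n-2)$, whose word is $(a_2,\dots,a_n)$.
    For every composition factor $L(\kappa)$ of the $\GL_{2n-2}$-module $X(\mu')$, the module $X(\mu)$ has a composition factor $L(\lambda)$ with
    \[
        x(\lambda)=(a_1+1,a_1,x(\kappa)).
    \]
    If $X(\mu)$ is simple, then so is $X(\mu')$.
\end{lemma}
\begin{proof}
    For a $G$-module $M$, let $M^{\mathrm{top}}$ be the sum of the weight spaces whose first two coordinates equal $\mu_1$.
    This is an exact functor to $\GL_{2n-2}$-modules.
    For $\lambda\le\hat\mu$, it sends $L(\lambda)$ to $L(\lambda_3,\dots,\lambda_{2n})$ if $\lambda_1=\lambda_2=\mu_1$ \cite[II.2.11]{Jan03}, and to $0$ otherwise.

    Evaluation at $1$ is an $\Sp_{2n-2}$-invariant functional on $X(\mu)^{\mathrm{top}}$ that does not vanish on $f_\mu$.
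    By Lemma~\ref{lem-eigen}, $X(\mu_2,\dots,\mu_n)\cong X(\mu')\otimes\det^2$ is a subquotient of $X(\mu)^{\mathrm{top}}$.
    Both claims follow.
\end{proof}

\begin{lemma}\label{lem-digits}
    $L(\hat\mu)$ is spherical if and only if $L(\hat\mu^{(s)})$ is spherical for every digit $\mu^{(s)}$ of $\mu$.
\end{lemma}
\begin{proof}
    Write $\mu=\alpha+p\beta$ with $\alpha$ restricted and $\beta$ dominant.
    By induction, it suffices to show that $X(\mu)$ is simple if and only if $X(\alpha)$ and $X(\beta)$ are.
    By the theorems of Curtis and Steinberg \cite[II.3.15--17]{Jan03}, $L(\hat\alpha)$ is simple over $\g$, and $L(\hat\mu)\cong L(\hat\alpha)\otimes L(\hat\beta)^{[1]}$.

    We first note that $X(\alpha)=U(\g)f_\alpha$.
    Indeed, $\alpha$ is restricted, so the divided powers of order at least $p$ of the negative simple root vectors annihilate $f_\alpha$.
    Hence the negative simple root subgroups, as well as $B$, map $f_\alpha$ into $U(\g)f_\alpha$.
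    They therefore preserve $U(\g)f_\alpha$, and they generate $G$.

    We have $f_\mu=f_\alpha f_\beta^p$, and $\g$ annihilates $p$-th powers, so $U(\g)f_\mu=X(\alpha)f_\beta^p$.
    If $X(\mu)$ is simple, this space has dimension $\dim L(\hat\alpha)$, so $X(\alpha)$ is simple.

    We may thus assume that $X(\alpha)$ is simple.
    The set $Y:=\{f^p\mid f\in X(\beta)\}$ is a submodule of $\cO$ of dimension $\dim X(\beta)$, generated by $f_\beta^p$, on which $\g$ acts trivially.
    Every $\g$-submodule of $X(\alpha)\otimes Y$ has the form $X(\alpha)\otimes Y'$.
    Consequently, $f_\alpha\otimes f_\beta^p$ generates $X(\alpha)\otimes Y$ over $G$, and multiplication $X(\alpha)\otimes Y\to\cO$ is injective because $\cO$ is a domain.
    We obtain $\dim X(\mu)=\dim L(\hat\alpha)\dim X(\beta)$, which equals $\dim L(\hat\mu)$ if and only if $X(\beta)$ is simple.
\end{proof}

\begin{lemma}\label{lem-exchange}
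    For every finite-dimensional $G$-module $M$, every $c\in\Z/p$ and every $j\ge0$, we have $h(F_c^jM)\cong h(E_{c+1}^jM)$.
\end{lemma}
\begin{proof}
    Put $z^\dagger:=J^{-1}z^TJ$.
    The form $J$ identifies $V^*$ with $V$ as $K$-modules, and turns the action of $z\in\g$ on $V^*$ into that of $-z^\dagger$ on $V$.
    Since $\dagger$ is an involution that preserves the trace form, the operator $\Omega$ on $M\otimes V^*$ becomes
    \[
        \Omega':=-\sum_{r,s}e_{rs}\otimes e_{sr}^\dagger=-\sum_{r,s}e_{rs}^\dagger\otimes e_{sr}
    \]
    on $M\otimes V$.
    The elements $e_{rs}-e_{rs}^\dagger$ lie in the Lie algebra of $K$.
    For $\psi\in h(M\otimes V)$ we therefore get
    \begin{align*}
        \psi\big((\Omega+\Omega')(m\otimes v)\big)
        &=-\psi\Big(m\otimes\sum_{r,s}(e_{rs}-e_{rs}^\dagger)e_{sr}v\Big)\\
        &=-(2n+1)\psi(m\otimes v),
    \end{align*}
    using $\sum e_{rs}e_{sr}=2n$ and $\sum e_{rs}^\dagger e_{sr}=J^{-1}J^T=-1$.
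    Hence on $h(M\otimes V)$, the generalised eigenspace of $\Omega$ for $c+1$ equals that of $\Omega'$ for $-(c+2+2n)$.
    This is the case $j=1$.
    In general, induction gives
    \[
        h(F_c^jM)\cong h(E_{c+1}F_c^{j-1}M)\cong h(F_c^{j-1}E_{c+1}M)\cong h(E_{c+1}^jM).\qedhere
    \]
\end{proof}

\section{Admissible Words}\label{sec-words}
In this section, a \emph{word} is a sequence $w=(w_1,\dots,w_n)$ of integers, its \emph{letters}.
Write $w_{<i}$, $w_{>i}$, $w_{\ge i}$ for the evident initial and final parts.
We define $\n_r(w)$ and admissibility as in Definition~\ref{def-admissible}, with the equation $w_i-w_j=r$ in place of the congruence.

\subsection{Strings}
Let $y\in\n_2(w)$ have algebraically independent coordinates.
Since surjectivity is an open condition, $w$ is admissible if and only if $[y,\n_{-1}(w)]=\n_1(w)$ for this $y$.

Grade the space of row vectors $\C^n=\bigoplus_a U_a$ by giving the $i$-th basis vector degree $w_i$.
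Then $U_ay\subset U_{a-2}$, so $\C^n$ is a direct sum of homogeneous Jordan chains.
A chain with degrees $\tau,\tau-2,\dots,\beta$ is called a \emph{string} of $w$ with \emph{top} $\tau$ and \emph{bottom} $\beta$, and is written $[\beta,\tau]$.
Its \emph{parity} is that of $\tau$.

For $a\ge b-1$, let $N_{a,b}(w)$ be the largest number of disjoint subsequences of $w$ of the form $(a,a-2,\dots,e)$, where $e\in\{b-1,b\}$ has the parity of $a$.
The next lemma is a form of the familiar description of generic nilpotent matrices by disjoint paths, cf.\ \cite{Gan81, KZ96}.

\begin{lemma}\label{lem-strings}
    $N_{a,b}(w)$ is the number of strings of $w$ that contain both degrees $a$ and $e$.
    If $w=(c,v)$, then $N_{a,b}(w)=N_{a,b}(v)$ for $a\ne c$, and
    \begin{equation}\label{eq-recursion}
        N_{c,b}(w)=\begin{cases}
            N_{c,b}(v)+1 & c\in\{b-1,b\}\\
            \min\big(N_{c,b}(v)+1,\ N_{c-2,b}(v)\big) & c>b.
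        \end{cases}
    \end{equation}
    Consequently, the strings of $w$ arise from those of $v$ as follows: a longest string $[\beta,c-2]$ with top $c-2$ is extended to $[\beta,c]$, and if there is no string with top $c-2$, the string $[c,c]$ is created.
\end{lemma}
\begin{proof}
    Put $k:=(a-e)/2$.
    By Lindstr\"om's lemma \cite{Lin73}, the minors of $y^k\colon U_a\to U_e$ are signed sums over families of disjoint subsequences.
    Distinct families contribute distinct monomials, so this map has rank $N_{a,b}(w)$.
    This gives the first claim.

    The first letter of $w$ can only occur at the start of a subsequence, which leaves the case $a=c>b$.
    Write
    \begin{equation}\label{eq-block}
        y=\begin{pmatrix}0&\xi\\0&y'\end{pmatrix},
    \end{equation}
    and let $U'_a$ be the spaces belonging to $v$.
    The image of $U_c$ under $y^k$ is $U'_cy'^k+\C\xi y'^{k-1}$.
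    It lies in $U'_{c-2}y'^{k-1}$, and $\xi$ is a generic vector of $U'_{c-2}$, so \eqref{eq-recursion} follows.
    The last claim restates \eqref{eq-recursion}, because the numbers $N_{a,b}$ determine the strings.
\end{proof}

The strings of $w$ can thus be built in $n$ \emph{steps}, reading $w$ from right to left.

For each $a$, read the letters $a$ of a word as opening brackets and the letters $a-2$ as closing brackets.
We say that two matching letters are \emph{paired}.
A letter $a$ may thus be paired with a later $a-2$, and also with an earlier $a+2$.
Bracket matching produces the largest possible number of disjoint subsequences $(a,a-2)$.
Hence the number of strings with top $a-2$ is the number of letters $a-2$ that are not paired with an earlier letter.
In particular, the step for $w_i$ creates a string if and only if $w_i$ is not paired with a later letter.

\subsection{Legal Steps}
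\begin{definition}
    Suppose that the step from $v$ to $(c,v)$ produces the string $[\beta,c]$, by extension or by creation.
    The step is \emph{legal} if every string of $v$ with top $c-1$ has bottom greater than $\beta$.
\end{definition}

In particular, creating $[c,c]$ is legal only if no string has top $c-1$.
The condition defining admissibility has the same shape as the Geiss--Leclerc--Schr\"oer condition on multisegments studied in \cite{LM18}.
In our case it can be decided one letter at a time.

\begin{proposition}\label{prop-legal}
    A word is admissible if and only if all of its steps are legal.
\end{proposition}
\begin{proof}
    Let $w=(c,v)$ and use the notation of \eqref{eq-block}.
    An element of $\n_{-1}(w)$ consists of a row $\eta\in U'_{c+1}$ and a block $z\in\n_{-1}(v)$, and
    \[
        \left[\begin{pmatrix}0&\xi\\0&y'\end{pmatrix},\begin{pmatrix}0&\eta\\0&z\end{pmatrix}\right]
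        =\begin{pmatrix}0&\xi z-\eta y'\\0&[y',z]\end{pmatrix}.
    \]
    Therefore $w$ is admissible if and only if $v$ is admissible and
    \begin{equation}\label{eq-first-row}
        U'_{c-1}=U'_{c+1}y'+\xi Z,\qquad Z:=\{z\in\n_{-1}(v)\mid [y',z]=0\}.
    \end{equation}
    Assume that $v$ is admissible.
    It remains to show that \eqref{eq-first-row} holds if and only if the last step is legal.

    Let $z$ be any matrix that commutes with $y'$ and maps each $U'_a$ into $U'_{a+1}$.
    Then $\tr(z[y',z'])=0$ for all $z'$, so $z$ is orthogonal to $\n_1(v)$ for the trace form.
    This says that its entries below the diagonal vanish.
    Thus $Z$ consists of \emph{all} matrices that commute with $y'$ and raise the degree by one.

    Modulo $U'_cy'$, the vector $\xi$ is a combination of the generators of the strings with top $c-2$, with nonzero coefficients.
    Moreover, $Z$ maps $U'_cy'$ into $U'_{c+1}y'$.
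    An element of $Z$ can be prescribed independently on these generators, and the possible images of the generator of $[\beta',c-2]$ are spanned by the vectors of degree $c-1$ in the strings with bottom greater than $\beta'$.
    Finally, the generators of the strings with top $c-1$ form a basis of $U'_{c-1}/U'_{c+1}y'$.
    Hence \eqref{eq-first-row} says that every string with top $c-1$ has a greater bottom than some string with top $c-2$, which is legality.
\end{proof}

\subsection{Lifts}
A \emph{lift} of $\mu$ is an integer word $w$ with $w_i\equiv\mu_i-2i\pmod p$ and $\max w-\min w\le p-3$.
For $|r|\le2$, the congruence $w_i-w_j\equiv r$ then implies equality.
Hence $\mu$ is admissible if and only if $w$ is.

If $p>2n$, then two consecutive residues are missing from the word of $\mu$, so a lift exists.

\section{The Obstruction}\label{sec-obstruction}
Let $b\le t<b+p$ be integers.
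For a dominant weight $\lambda$, let $r_{b,t}(\lambda)$ be the largest number of disjoint subsequences $(t,t-1,\dots,b)$ of $x(\lambda)$.
For a module $M$, let $r_{b,t}(M)$ be the minimum of $r_{b,t}(\lambda)$ over its composition factors $L(\lambda)$, with $r_{b,t}(0):=\infty$.
We will bound $r_{b,t}(X(\mu))$ from above and compare the bound with $r_{b,t}(\hat\mu)$.

\begin{lemma}\label{lem-monotone}
    For $b\le c<t$ we have $r_{b,t}(F_cM)\ge r_{b,t}(M)$.
\end{lemma}
\begin{proof}
    Identify the complexified Grothendieck group with $\bigwedge^{2n}\C[\Z]$, by sending $[\Delta(\lambda)]$ to the wedge of the basis vectors indexed by the integers $\lambda_j-j$.
    By (T1), the $E_c,F_c$ with $b\le c<t$ act as Chevalley generators of a locally finite action of $\mathfrak{gl}_{t-b+1}$.
    The weight of $[L(\lambda)]$ lists the multiplicities of $b,\dots,t$ in $x(\lambda)$.

    Let $\nu(\lambda)$ be the Robinson--Schensted shape of the subsequence of $x(\lambda)$ formed by the entries $b,\dots,t$, viewed as a partition with $t-b+1$ parts.
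    By Greene's theorem \cite{Gre74}, its last part is $r_{b,t}(\lambda)$.
    The operators $\tilde e_c$ preserve this shape, and a sequence to which none of them applies has weight equal to its shape \cite{LLT02}.
    Applying them as long as possible leads from $\lambda$ to some $\lambda^0$.
    By (T3), $[L(\lambda^0)]$ is a highest weight vector of weight $\nu(\lambda)$, and each of $L(\lambda)$, $L(\lambda^0)$ is a quotient of a monomial in the $E_c,F_c$ applied to the other.

    Now let $L(\kappa)$ be a composition factor of $F_cL(\lambda)$.
    Then $L(\kappa^0)$ is a composition factor of a monomial applied to $L(\lambda^0)$.
    The class of that module is a nonzero vector of weight $\nu(\kappa)$ in the simple $\mathfrak{gl}_{t-b+1}$-module of highest weight $\nu(\lambda)$.
    Hence every part of $\nu(\kappa)$ is at least the last part of $\nu(\lambda)$.
\end{proof}

\begin{proposition}\label{prop-bound}
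    Let $\mu$ be dominant, with a lift $w$ whose letters lie in $[m,m+p-3]$.
    For $m\le b\le t\le m+p-2$ we have
    \[
        r_{b,t}(X(\mu))\le N_{t,b}(w)+N_{t-1,b}(w).
    \]
\end{proposition}
\begin{proof}
    We use induction on $t-b$, and for fixed $t-b$ on $n$.
    If $t=b$, both sides count the letters $b$ and $b-1$, by \eqref{eq-doubling}.
    If $n=0$, both sides vanish.

    Let $t>b$ and $w=(c,v)$.
    Put $\delta:=1$ if $c\in\{t-1,t\}$, and $\delta:=0$ otherwise.
    In a residue sequence that begins with $c+1,c$, at most $\delta$ members of a family of disjoint subsequences $(t,\dots,b)$ meet the first two positions.
    Lemma~\ref{lem-levi} and induction therefore give
    \[
        r_{b,t}(X(\mu))\le N_{t,b}(v)+N_{t-1,b}(v)+\delta.
    \]
    By Lemma~\ref{lem-strings}, this is the claim, unless
    \begin{equation}\label{eq-saturated}
        c\in\{t-1,t\},\qquad c>b,\qquad N_{c,b}(w)=N_{c-2,b}(w).
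    \end{equation}
    Assume \eqref{eq-saturated}.
    If $c=t$, then induction yields
    \begin{align*}
        r_{b,t}(X(\mu))\le r_{b,t-1}(X(\mu))&\le N_{t-1,b}(w)+N_{t-2,b}(w)\\
        &=N_{t-1,b}(w)+N_{t,b}(w).
    \end{align*}

    Now let $c=t-1$, so that $t-2\ge b$.
    Let $I$ be the set of positions of the letters $t-2$ that are not paired with an earlier letter, and put $j:=|I|$.
    By \eqref{eq-doubling}, the free entries $t-1$ of $x(\hat\mu)$ are in the positions $2i-1$ for $i\in I$.
    By (T3),
    \[
        \lambda_I:=\hat\mu+\sum_{i\in I}\epsilon_{2i-1}
    \]
    is a weight of $F_{t-1}^jX(\mu)$.
    Choose a maximal weight $\lambda\ge\lambda_I$ of this module, and let $Y$ be the highest weight submodule generated by a nonzero vector of weight $\lambda$.

    By (T1), $F_{t-1}^jX(\mu)$ is filtered by highest weight modules, whose weights arise from $\hat\mu$ by adding $1$ in $j$ distinct positions of residue $t-1$.
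    Being maximal, $\lambda$ is one of these weights.
    Dominance excludes the even positions, because the position before an even one has a different residue.
    Hence $\lambda=\lambda_{I^+}$ for a set $I^+$ of $j$ positions of letters $t-2$, and $\lambda\ge\lambda_I$ means that
    \begin{equation}\label{eq-earlier}
        |I^+\cap[1,i]|\ge|I\cap[1,i]|\qquad\text{for all } i.
    \end{equation}

    The inclusion of $Y$ is adjoint to a nonzero map $E_{t-1}^jY\to X(\mu)\subset\cO$.
    By Lemma~\ref{lem-exchange}, we get $h(F_{t-2}^jY)\ne0$.
    The module $F_{t-2}^jY$ is filtered by highest weight modules whose weights arise from $\lambda$ by adding $1$ in $j$ positions, and $h$ is nonzero on one of them.
    The only doubled weight of this form is $\hat\mu^+$, where $\mu^+$ arises from $\mu$ by adding $1$ in the positions $I^+$.
    By Lemma~\ref{lem-eigen}, $\mu^+$ is dominant and $X(\mu^+)$ is a subquotient of $F_{t-2}^jF_{t-1}^jX(\mu)$.

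    A lift $w^+$ of $\mu^+$ is obtained by changing the letters in the positions $I^+$ from $t-2$ to $t-1$.
    Its letters lie in $[m,m+p-3]$ because $t-1=c$ does.
    By Lemma~\ref{lem-monotone} and induction,
    \begin{align*}
        r_{b,t}(X(\mu))\le r_{b,t}(X(\mu^+))&\le r_{b,t-2}(X(\mu^+))\\
        &\le N_{t-2,b}(w^+)+N_{t-3,b}(w^+).
    \end{align*}
    Here, $N_{t-3,b}(w^+)=N_{t-3,b}(w)=N_{t-1,b}(w)$ by \eqref{eq-saturated}.
    Furthermore, every initial part of $w$ contains at least as many letters $t$ as letters $t-2$ outside $I$.
    By \eqref{eq-earlier}, the same holds with $I^+$ in place of $I$.
    Thus, for every $k$, the $k$-th letter $t-2$ of $w^+$ comes after the $k$-th letter $t$.
    Prefixing these letters $t$ to subsequences shows that $N_{t-2,b}(w^+)\le N_{t,b}(w)$.
\end{proof}

\begin{corollary}\label{cor-necessary}
    Let $p>2n$.
    If $L(\hat\mu)$ is spherical, then $\mu$ is admissible.
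\end{corollary}
\begin{proof}
    Let $w=(c,v)$ be a lift.
    By Lemma~\ref{lem-levi} and induction on $n$, the word $v$ is admissible.
    Suppose that the last step, which produces $[\beta,c]$, is illegal.
    Then $v$ has a string $[b,c-1]$ with $b<\beta$, and $N_{c,b}(w)=N_{c,b}(v)$.
    Since $X(\mu)=L(\hat\mu)$, Proposition~\ref{prop-bound} gives
    \begin{equation}\label{eq-contradiction}
        r_{b,c+1}(\hat\mu)\le N_{c+1,b}(v)+N_{c,b}(v).
    \end{equation}

    On the other hand, the string $[b,c-1]$ and Lemma~\ref{lem-strings} show that the word $(c+1,v)$ has $N_{c+1,b}(v)+1$ disjoint subsequences $(c+1,c-1,\dots,b)$.
    By \eqref{eq-doubling}, each of them yields a subsequence $(c+1,c,\dots,b)$ of $x(\hat\mu)$.
    Here the first letter only needs to contribute an entry $c+1$, and for the letter added in front of $v$ we use the first entry of $x(\hat\mu)$.
    Likewise, each of $N_{c,b}(v)$ disjoint subsequences $(c,c-2,\dots,b-1)$ of $v$ yields a subsequence $(c+1,c,\dots,b)$.
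    The two families use letters of different parities, so they are disjoint.
    This contradicts \eqref{eq-contradiction}, and we conclude by Proposition~\ref{prop-legal}.
\end{proof}

\section{Reduction to Regular Weights}\label{sec-moves}
For the converse, we lower the letters of an admissible word one at a time until they are well separated.

\begin{definition}\label{def-movable}
    Let $w$ be an integer word with $w_i=d$.
    The position $i$ is \emph{movable} if the following hold.
    \begin{itemize}
        \item[(M1)] In the word $w_{<i}$, every letter $d$ or $d+1$ is paired with a later letter, and every letter $d-2$ is paired with an earlier letter.
        \item[(M2)] In the word $w_{>i}$, every letter $d-1$ or $d-2$ is paired with an earlier letter.
    \end{itemize}
    A \emph{move} replaces the letter $d$ in a movable position by $d-1$.
\end{definition}

\begin{lemma}\label{lem-move}
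    Let $\mu$ be restricted, let $i$ be a movable position in a lift $w$ of $\mu$, and let $\mu^-$ arise from $\mu$ by subtracting $1$ from $\mu_i$.
    Then $\mu^-$ is dominant and restricted.
    If $L(\hat\mu^-)$ is spherical, then so is $L(\hat\mu)$.
\end{lemma}
\begin{proof}
    Consider the brackets formed by the entries $d$ and $d-1$ of $x(\hat\mu)$.
    By \eqref{eq-doubling}, every letter $d-1$ contributes a matched pair, and the remaining brackets correspond to the letters $d$ and $d-2$.
    By (M1) and (M2), no entry $d-1$ is free, and the first free entry $d$ is in position $2i$.
    Thus $\lambda:=\tilde e_{d-1}\hat\mu=\hat\mu-\epsilon_{2i}$ has exactly one free entry $d-1$, and $F_{d-1}L(\lambda)\cong L(\hat\mu)$ by (T3).

    Next, consider the entries $d+1$ and $d$ of $x(\lambda)$.
    The letters $d$ outside position $i$ contribute matched pairs.
    The remaining brackets correspond to the letters $d+1$ and $d-1$, together with an opening bracket in position $2i-1$.
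    By (M1) and (M2), the latter is the first free entry $d+1$.
    Hence $\hat\mu^-=\tilde e_d\lambda$ is dominant, and $E_dL(\lambda)$ surjects onto $L(\hat\mu^-)$.
    Lemma~\ref{lem-exchange} now gives
    \[
        h(L(\hat\mu^-))\hookrightarrow h(E_dL(\lambda))\cong h(F_{d-1}L(\lambda))\cong h(L(\hat\mu)).
    \]

    Finally, $\mu_{i-1}-\mu_i=p-1$ would imply that $w_{<i}$ ends in $d+1$, contrary to (M1).
    So $\mu^-$ is restricted.
\end{proof}

\begin{proposition}\label{prop-movable}
    Every nonempty admissible word $w$ has a movable position $i$ such that both of the following words are admissible: the word $w^\circ$ obtained by deleting $w_i$, and the word $w^-$ obtained by the move at $i$.
\end{proposition}
\begin{proof}
    Let $[d,e]$ be a string of $w$ whose top $e$ is as small as possible.
    Build the strings from right to left, and keep track of each individual string.
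    When several longest strings could be extended, extend the one that was created first.
    Among strings with the same bottom, a later one then never has a greater top than an earlier one.

    Let $\sigma$ be the last string with bottom $d$ to be created, and let $i$ be the position of the letter that creates it.
    By the above, the final top of $\sigma$ is $e$.
    We claim the following.
    \begin{itemize}
        \item[$(*)$] While $\sigma$ exists, no string of the other parity has both a bottom greater than $d$ and a top smaller than that of $\sigma$.
    \end{itemize}
    Indeed, such a string could only overtake $\sigma$ by being extended from top $\tau-1$ to top $\tau+1$ at a time when $\sigma=[d,\tau]$.
    That step would be illegal, so the final top of the string would be smaller than $e$.

    \emph{The position $i$ is movable.}
    Since $w_i=d$ creates a string, and does so legally, no string of $w_{>i}$ has top $d-2$ or $d-1$.
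    This is (M2).
    No string of $w$ has top $d-2<e$, so every letter $d-2$ of $w_{<i}$ is paired with an earlier letter.

    No letter $d$ of $w_{<i}$ creates a string, by the choice of $\sigma$.
    No letter $d+1$ of $w_{<i}$ does so either: this would be illegal if $\sigma$ had top $d$ at that time, and would contradict $(*)$ otherwise.
    Hence all these letters are paired with later letters of $w$.
    By (M2), their partners lie in $w_{<i}$.
    This proves (M1).

    \emph{The word $w^\circ$ is admissible.}
    We show by descending induction on $j\le i$ that deleting $w_i$ from $w_{\ge j}$ keeps all steps legal, and that its only effect on the strings is to replace $\sigma=[d,\tau]$ by $[d+2,\tau]$, which is omitted if $\tau=d$.
    For $j=i$ this is clear.
    Let $j<i$, put $c:=w_j$, and let $\sigma=[d,\tau]$ before the step for $w_j$.

    Suppose first that this step does not extend $\sigma$.
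    Then $c\ne\tau+2$, or the step extends another string with bottom at most $d$.
    In both cases the same string is produced after the deletion.
    The step stays legal, as no string with top $c-1$ has become longer.

    Suppose next that the step extends $\sigma$.
    By our rule for ties, all other strings with top $\tau$ have bottom at least $d+2$; in particular, there are none if $\tau=d$.
    After the deletion, the step therefore produces $[d+2,\tau+2]$.
    A string with top $\tau+1$ would have bottom greater than $d$, because the step is legal in $w$.
    It would then contradict $(*)$ right after the step.
    So there is no such string, and the step stays legal.

    \emph{The word $w^-$ is admissible.}
    Take a generic $y\in\n_2(w^\circ)$, and view it as an element of $\n_2(w^-)$ whose $i$-th row and column vanish.
    The map $[y,\cdot]\colon\n_{-1}(w^-)\to\n_1(w^-)$ is then a direct sum of three maps.
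    \begin{itemize}
        \item The first is $[y,\cdot]\colon\n_{-1}(w^\circ)\to\n_1(w^\circ)$, which we have just shown to be surjective.
        \item The second acts on the $i$-th row by $\eta\mapsto-\eta y$.
        It goes from the span of the letters $d$ of $w_{>i}$ to that of its letters $d-2$.
        \item The third acts on the $i$-th column by $\zeta\mapsto y\zeta$.
        It goes from the span of the letters $d-2$ of $w_{<i}$ to that of its letters $d$.
    \end{itemize}
    The rank of each of the last two maps is the number of pairs $(d,d-2)$ in the word concerned.
    They are therefore surjective by (M2) and (M1), respectively.
\end{proof}

\begin{corollary}\label{cor-separate}
    Let $w$ be an admissible word of length $n$ with letters in $[0,D]$.
    Then a sequence of moves turns $w$ into a permutation of $(-2,-4,\dots,-2n)$, and all intermediate words have letters in $[-2n,D]$.
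\end{corollary}
\begin{proof}
    Apply the move from Proposition~\ref{prop-movable} repeatedly.
    The sum of the letters decreases, so at some point a letter $0$ is lowered to $-1$ for the first time, say in position $i$.
    The other letters then form an admissible word $w^\circ$ with letters in $[0,D]$.

    Since there was no letter $-2$, condition (M1) for this last move shows that no letter $0$ precedes position $i$.
    Hence (M1) and (M2) hold vacuously at $i$ from now on, and we can lower this letter to $-2n$.

    Now apply induction to $w^\circ$.
    The moves obtained lower letters $d\ge-2n+3$, so their conditions only involve letters greater than $-2n$.
    They are therefore moves of the whole word.
\end{proof}

\section{The Classification}\label{sec-classification}
It remains to treat regular weights.
This is the only place where we use Lusztig's character formula.

\begin{proposition}\label{prop-regular}
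    Assume \textup{(L)}.
    If $\mu$ is restricted and $\hat\mu$ is regular, then $L(\hat\mu)$ is spherical.
\end{proposition}
\begin{proof}
    We first show that every regular doubled weight $\hat\nu$ has even length.
    The positions $2i-1,2i$ contribute $\lfloor1/p\rfloor=0$ to $\ell(\hat\nu)$.
    For $i<i'$, put $z:=\nu_i-\nu_{i'}+2(i'-i)$.
    The four pairs of positions in $\{2i-1,2i\}\times\{2i'-1,2i'\}$ give the numerators $z-1,z,z,z+1$.
    None of these is divisible by $p$, so together they contribute $4\lfloor z/p\rfloor$.

    Suppose that $R:=\rad X(\mu)$ is nonzero.
    A vector of maximal weight in $R$ is a $B$-eigenvector in $\cO$.
    By Lemma~\ref{lem-eigen}, its weight is some $\hat\nu\ne\hat\mu$.
    By maximality there is a nonzero map $R\to\nabla(\hat\nu)$, and hence a nonzero map $\rad\Delta(\hat\mu)\to\nabla(\hat\nu)$.
    Since $\Hom_G(\Delta(\hat\mu),\nabla(\hat\nu))=0$, we obtain
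    \[
        \Ext^1_G(L(\hat\mu),\nabla(\hat\nu))\ne0.
    \]
    By \eqref{eq-parity}, $\hat\nu$ is regular and $\ell(\hat\mu)-\ell(\hat\nu)$ is odd.
    But both lengths are even.
\end{proof}

\begin{theorem}\label{thm-main}
    Let $p>2n$, and let $\lambda$ be a dominant weight of $\GL_{2n}$.
    \begin{enumerate}
        \item If $L(\lambda)$ contains a nonzero $\Sp_{2n}$-fixed vector, then $\lambda=\hat\mu$ for some $\mu$ whose digits are all admissible.
        \item The converse holds if $p\ge n(2n+3)$ and \textup{(L)} holds.
        In particular, for each $n$ it holds for all but finitely many $p$.
    \end{enumerate}
\end{theorem}
\begin{proof}
    Part (1) follows from Lemma~\ref{lem-eigen}, Lemma~\ref{lem-digits} and Corollary~\ref{cor-necessary}.

    For (2), Lemma~\ref{lem-digits} allows us to assume that $\mu$ is restricted and admissible.
    Among the residues in the word of $\mu$, two cyclically consecutive ones have distance at least $p/n\ge2n+3$.
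    After tensoring with a power of $\det$, which is trivial on $K$, we may thus assume that $\mu$ has a lift with letters in $[0,p-2n-3]$.

    Apply Corollary~\ref{cor-separate} to this lift.
    All words that occur have letters in $[-2n,p-2n-3]$, so by Lemma~\ref{lem-move} they are lifts of restricted weights.
    The last of these weights has a regular double by \eqref{eq-doubling}, and its simple module is spherical by Proposition~\ref{prop-regular}.
    Going back through the moves with Lemma~\ref{lem-move}, we find that $L(\hat\mu)$ is spherical.
\end{proof}

\begin{corollary}
    Under the hypotheses of Theorem~\ref{thm-main}\textup{(2)}, the socle of the ring of polynomial functions on alternating $2n\times2n$ matrices is the direct sum of the $L(\hat\mu)$, where $\mu$ runs over the partitions with at most $n$ parts whose digits are all admissible.
\end{corollary}
\begin{proof}
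    The map $g\mapsto g^TJg$ embeds this ring into $\cO$, and $f_\mu$ lies in the image if and only if $\mu_n\ge0$.
\end{proof}

\begin{remark}
    If $\hat\mu$ is regular, then $\n_1(\mu)=0$, so $\mu$ is admissible.
    For $p\ge n(2n+3)$, the converse of Theorem~\ref{thm-main}\textup{(1)} is therefore equivalent to the conclusion of Proposition~\ref{prop-regular}, with or without \textup{(L)}.
    We do not know whether this conclusion survives at the large primes for which Lusztig's formula fails \cite{Wil17}.
\end{remark}

\section{The Criterion in Examples}\label{sec-examples}
Assume the hypotheses of Theorem~\ref{thm-main}(2).
By Lemma~\ref{lem-digits}, it suffices to describe the restricted weights.
Write $\omega_j$ for the fundamental weights of $\GL_{2n}$.

\begin{enumerate}
    \item Let $n=2$.
    The matrix unit $e_{12}$ is never a commutator of strictly upper triangular matrices.
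    Hence for $0\le m<p$, the module $L(m\omega_2)$ is spherical if and only if $m\ne p-1$.

    \item Let $n=3$.
    The matrix unit $e_{13}$ lies in $[\n_2,\n_{-1}]$ precisely when $\{a_1-a_2,a_2-a_3\}=\{2,-1\}$.
    Hence for $0\le r,s<p$, the module $L(r\omega_2+s\omega_4)$ fails to be spherical exactly when $r=p-1$, or $s=p-1$, or $r+s=p-3$ with $rs\ne0$.

    \item Let $0<k<n$ and $0\le m<p$.
    A lift for $m\omega_{2k}$ consists of a run $\tau,\tau-2,\dots,\beta$ of length $k$, followed by a run $\tau',\tau'-2,\dots,\beta'$ of length $n-k$, where $\beta-\tau'\equiv m+2$.
    An illegal step occurs if and only if $\tau'+1$ is a letter of the first run and $\beta'<\beta$.
    Hence $L(m\omega_{2k})$ fails to be spherical exactly for
    \[
        m\in\{p-1,\ p-3,\ \dots,\ p+1-2\min(k,n-k)\}.
    \]
\end{enumerate}

For general $n\ge2$, there are $p^{n-1}$ restricted weights modulo $(1,\dots,1)$.
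Such a weight is admissible if $\n_1=0$, and it is not admissible if $\n_1\ne0$ and $\n_2=0$.
So as $p\to\infty$, the number of inadmissible ones is $\binom n2p^{n-2}+O(p^{n-3})$, and most restricted weights behave as they do over $\C$.
For fixed $p$, however, every digit has to be admissible.
Among the $\mu$ with $\mu_n=0$ and all $\mu_i-\mu_{i+1}<p^s$, the proportion for which $L(\hat\mu)$ is spherical therefore tends to zero as $s\to\infty$.

\end{document}
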